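\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}

\begin{document}
\title[The 1D cubic NLS in $L^p$]{An elementary proof of well-posedness for the 1D cubic nonlinear Schr\"odinger equation in $L^p$, $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hyakuna's theorem that the one dimensional cubic nonlinear Schr\"odinger equation is locally well posed in $L^p$ for $2\le p<4$. The solution is a fixed point in the unweighted space $L^4([0,T]\times\R)$. One linear estimate, applied at the exponents $p$ and $p'$, controls the free wave and gives the persistence property. The only tools are Plancherel's theorem and the inequalities of H\"older and Young. The argument covers $4/3<p<4$ at once. As a by-product, the Duhamel term is shown to lie in $L^2$ throughout this range.
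\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the Cauchy problem
\begin{equation}\label{NLS}
iu_t+u_{xx}+|u|^2u=0,\qquad u|_{t=0}=\phi\in L^p(\R).
\end{equation}

For $p=2$ it was solved by Y.~Tsutsumi \cite{Tsutsumi}. For $p\ne2$ the free group $U(t)=e^{it\pa_x^2}$ is unbounded on $L^p$ \cite{Hormander}, so $u(t)$ should not be expected to stay in the data space. Zhou \cite{Zhou} proposed to follow $v(t)=U(-t)u(t)$ instead, and obtained local solutions with $v\in C([0,T];L^p)$ for $1<p<2$. Slowly decaying data were treated in Fourier--Lebesgue spaces by Gr\"unrock \cite{Grunrock}, and in $L^p$-based Sobolev or modulation spaces in \cite{DSS,Schippa}. The analogue of Zhou's theorem for $2\le p<4$ is due to Hyakuna \cite{H22}, who later made the solutions global for $p<13/6$ \cite{H25}. Both of these papers work in Zhou's spaces, which measure $\pa_tv$. They factorize the cubic term and prove a trilinear estimate by transferring to those spaces a quoted Strichartz inequality of Fefferman--Stein type. Our purpose is to show that the local theorem needs none of these steps.

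We write $r'$ for the exponent conjugate to $r$, $\|\cdot\|_r$ for the norm of $L^r(\R)$, and $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. The group $U(t)$ acts on tempered distributions. Constants $C$ depend only on the Lebesgue exponents. We put
\[
Q_T=(0,T)\times\R,\qquad N(u)=|u|^2u,\qquad \mathscr B^p_M=\{\phi:\|\phi\|_p\le M\},
\]
and we let $C_{\mathfrak S}([0,T];L^p)$ be the space of all $u$ with $U(-t)u(t)\in C([0,T];L^p)$, normed by $\sup_t\|U(-t)u(t)\|_p$. A function $u\in L^4(Q_T)$ is called a solution of \eqref{NLS} if
\begin{equation}\label{inteq}
u(t)=U(t)\phi+i\int_0^tU(t-s)N(u(s))\,ds
\end{equation}
for almost every $t$. Since $N(u)\in L^{4/3}(Q_T)\subset L^1(0,T;H^{-1})$, the integral converges in $H^{-1}$. The right hand side then defines $u(t)$, as a distribution, for every $t\in[0,T]$.

The notion of well-posedness is that of \cite{Zhou,H22}.

\begin{defn}\label{defLWP}
Problem \eqref{NLS} is \emph{locally well posed in $L^p$} if there are auxiliary spaces $Z_T$ with the following properties. Each $\phi\in L^p$ gives rise, for some $T>0$, to exactly one solution $u\in C_{\mathfrak S}([0,T];L^p)\cap Z_T$, and $\phi\mapsto u$ is locally Lipschitz from $L^p$ to this space.
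\end{defn}

The case $2\le p<4$ of the next statement is the main theorem of \cite{H22}.

\begin{thm}\label{main}
If $4/3<p<4$, then \eqref{NLS} is locally well posed in $L^p(\R)$, with $Z_T=L^4(Q_T)$.
\end{thm}

We prove it in the following quantitative form. The lifespan is the same as in \cite{H22}.

\begin{prop}\label{LWP}
Let $4/3<p<4$. There is $c_p>0$ such that the following holds for every $M>0$, with $T=T_M=c_pM^{-2p'}$. For each $\phi\in\mathscr B^p_M$, problem \eqref{NLS} has exactly one solution $u=\mathcal S_M\phi$ in $L^4(Q_T)$. The map $\mathcal S_M$ is Lipschitz from $\mathscr B^p_M$ to $C_{\mathfrak S}([0,T];L^p)\cap L^4(Q_T)$.
\end{prop}

The proof rests on the bound $\|U(t)f\|_{L^4(Q_T)}\le C_T\|f\|_r$ for $4/3<r<4$. With $r=p$ it places the free wave in $L^4(Q_T)$, where the contraction argument is immediate. The range of $r$ is symmetric under conjugation, and $N$ maps $L^4(Q_T)$ into its dual. Hence the same bound with $r=p'$ shows that $U(-t)u(t)$ stays in $L^p$.

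\begin{rem}
Several ingredients have a history. Squaring an oscillatory integral and using the sum of the phases as a new variable is the classical method of Fefferman and Stein \cite{Fefferman} and of Carleson and Sj\"olin \cite{CS}. Space-time bounds for $L^r$ data are closely tied to Fourier restriction \cite{Rogers,LRS}, and we claim no novelty for the linear bound itself. Vargas and Vega \cite{VV} and Schippa \cite{Schippa} solve \eqref{NLS} in a space-time Lebesgue space containing the free wave; Schippa uses $L^{24/7}_tL^4_x$, among others. For $p\le 2$, Hyakuna \cite{H20} derives the persistence of $v$ from a dual Fefferman--Stein inequality. Our contribution is the observation that a single $L^4$ bound, which is subcritical and therefore elementary, gives both existence and persistence for $p>2$.
\end{rem}

We add two regularity results. Neither is used in the proof of Theorem \ref{main}. The first was obtained in \cite{H22} under the restriction $p\le3$. Here $H^{s,p}$ is the Bessel potential space.

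\begin{cor}\label{corL2}
Let $4/3<p<4$ and $\phi\in\mathscr B^p_M$. Then $\mathcal S_M\phi-U(t)\phi\in C([0,T_M];L^2)$, with norm at most $CM^{p'/2}$. If $2<p<4$, $s>2/p-1$ and $0<t\le T_M$, then $(\mathcal S_M\phi)(t)\notin H^{s,p}$ for some $\phi\in\mathscr B^p_M$.
\end{cor}

The second compares our auxiliary space with the one chosen in \cite{H22}. That space, $Y(T)$, consists of all $u$ such that $v(t)=U(-t)u(t)$ is absolutely continuous with values in $L^p$ and
\[
\|u\|_{Y(T)}=\|v(0)\|_p+\big\|t^{\frac2p-1}\pa_tv\big\|_{L^{p'}(0,T;L^p)}<\infty .
\]

\begin{cor}\label{corY}
Let $2\le p<4$. Then $Y(T)\subset L^4(Q_T)$, so uniqueness in $L^4(Q_T)$ implies uniqueness in $Y(T)$. Moreover, $\mathcal S_M$ is Lipschitz from $\mathscr B^p_M$ to $Y(T_M)$.
\end{cor}

\section{Key lemmata}
\subsection{The $L^4$ norm at a fixed time}
Let $f$ be bounded with compact support, let $t>0$, and put $g(y)=e^{iy^2/4t}f(y)$. The formula $U(t)f(x)=(4\pi it)^{-1/2}\int e^{i(x-y)^2/4t}f(y)\,dy$ gives
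\begin{equation}\label{square}
|U(t)f(x)|^2=(4\pi t)^{-1}|\hat g(x/2t)|^2=(4\pi t)^{-1}\big|\widehat{g*g}(x/2t)\big| .
\end{equation}
By Plancherel's theorem, $\|U(t)f\|_4^4=(4\pi t)^{-1}\|g*g\|_2^2$. We draw two consequences. First, Young's inequality $\|g*g\|_2\le\|g\|_{4/3}^2$ yields the familiar dispersive estimate
\begin{equation}\label{disp}
\|U(t)f\|_4\le (4\pi t)^{-1/4}\|f\|_{4/3},
\end{equation}
which extends by density to all $f\in L^{4/3}$. Second, writing $(g*g)(2a)=\int g(a+b)g(a-b)\,db$, we obtain
\begin{equation}\label{identity}
\|U(t)f\|_4^4=\frac1{2\pi t}\int_\R\Big|\int_\R e^{ib^2/2t}f(a+b)f(a-b)\,db\Big|^2da .
\end{equation}

\subsection{The space-time estimate}
We set
\[
\gamma(r)=\frac38-\frac1{2r}.
\]
Note that $\gamma(r)>0$ for $r>4/3$, and that $\gamma(r)+\gamma(r')=1/4$.

\begin{lem}\label{key}
If $4/3<r<4$, then for all $T>0$ and $f\in L^r$,
\begin{equation}\label{keyest}
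\|U(t)f\|_{L^4(Q_T)}\le CT^{\gamma(r)}\|f\|_r .
\end{equation}
\end{lem}

\begin{proof}
By density we may assume that $f$ is bounded with compact support. It suffices to prove
\begin{equation}\label{unit}
\|U(t)f\|_{L^4((1,2)\times\R)}\le C\|f\|_r .
\end{equation}
Indeed, applying \eqref{unit} to $f(\sqrt\tau\,\cdot)$ gives $\|U(t)f\|_{L^4((\tau,2\tau)\times\R)}\le C\tau^{\gamma(r)}\|f\|_r$, and we can sum over $\tau=2^{-j}T$, $j\ge1$, because $\gamma(r)>0$.

Suppose first that $2\le r<4$. For bounded, compactly supported $h$ we have
\begin{equation}\label{oned}
\int_1^2\Big|\int_0^\infty e^{ib^2/2t}h(b)\,db\Big|^2dt\le C\int_0^\infty\frac{|h(b)|^2}{1+b}\,db .
\end{equation}
For the part $0<b<1$ of the inner integral this is the Cauchy--Schwarz inequality. For the part $b>1$, substitute $\sigma=b^2$ and $\lambda=1/2t$. Since $|dt|\le8\,|d\lambda|$, Plancherel's theorem bounds this contribution by
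\[
8\int_\R\Big|\int_1^\infty e^{i\lambda\sigma}\frac{h(\sqrt\sigma)}{2\sqrt\sigma}\,d\sigma\Big|^2d\lambda=8\pi\int_1^\infty\frac{|h(b)|^2}{b}\,db .
\]
Now integrate \eqref{identity} over $1<t<2$, and for each $a$ apply \eqref{oned} to the even function $h(b)=f(a+b)f(a-b)$. With $x=a+b$ and $y=a-b$, Young's inequality gives
\[
\int_1^2\|U(t)f\|_4^4\,dt\le C\iint\frac{|f(x)|^2|f(y)|^2}{1+|x-y|}\,dx\,dy
\le C\Big\|\frac1{1+|\cdot|}\Big\|_\nu\|f\|_r^4,\qquad\frac1\nu=2-\frac4r .
\]
The condition $2\le r<4$ means exactly that $1<\nu\le\infty$. So the $L^\nu$ norm is finite, and \eqref{unit} follows.

If $4/3<r<2$, normalize $\|f\|_r=1$. Then $\|f1_{\{|f|>1\}}\|_{4/3}\le1$ and $\|f1_{\{|f|\le1\}}\|_2\le1$. Applying \eqref{disp} to the first piece and the case $r=2$ to the second, we get \eqref{unit}.
\end{proof}

\section{Proof of the well-posedness results}
\subsection{Estimates for the Duhamel term}
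For $F\in L^{4/3}(Q_T)$ we write
\[
\mathscr WF(t)=\int_0^tU(-s)F(s)\,ds,\qquad \mathscr DF(t)=U(t)\mathscr WF(t)=\int_0^tU(t-s)F(s)\,ds .
\]

\begin{lem}\label{duhamel}
Let $F\in L^{4/3}(Q_T)$ and $4/3<r<4$. Then $\mathscr WF\in C([0,T];L^r)$, and
\begin{align}
\|\mathscr DF\|_{L^4(Q_T)}&\le CT^{1/4}\|F\|_{L^{4/3}(Q_T)},\label{D4}\\
\sup_{0\le t\le T}\|\mathscr WF(t)\|_r&\le CT^{\gamma(r')}\|F\|_{L^{4/3}(Q_T)}.\label{Wr}
\end{align}
\end{lem}

\begin{proof}
By \eqref{disp}, $\|\mathscr DF(t)\|_4\le\int_0^t(t-s)^{-1/4}\|F(s)\|_{4/3}\,ds$. Since $\|t^{-1/4}\|_{L^2(0,T)}=\sqrt2\,T^{1/4}$, Young's inequality in time gives \eqref{D4}.

Let $\psi$ be a Schwartz function and $0\le t_1<t_2\le T$. As $4/3<r'<4$, H\"older's inequality and Lemma \ref{key} give
\begin{align*}
|\langle\mathscr WF(t_2)-\mathscr WF(t_1),\psi\rangle|
&=\Big|\int_{t_1}^{t_2}\!\!\int_\R F(s)\,\overline{U(s)\psi}\,dx\,ds\Big|\\
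&\le CT^{\gamma(r')}\|F\|_{L^{4/3}((t_1,t_2)\times\R)}\|\psi\|_{r'} .
\end{align*}
By duality, taking $t_1=0$ proves \eqref{Wr}, and letting $t_2-t_1\to0$ proves the continuity.
\end{proof}

\subsection{Proof of Proposition \ref{LWP}}
In this subsection $\|\cdot\|$ is the norm of $L^4(Q_T)$. From $|N(u)-N(w)|\le2(|u|^2+|w|^2)|u-w|$ and H\"older's inequality we have
\begin{equation}\label{cubic}
\|N(u)-N(w)\|_{L^{4/3}(Q_T)}\le2(\|u\|^2+\|w\|^2)\|u-w\| .
\end{equation}
Thus \eqref{keyest} and \eqref{D4} provide constants $C_1,C_2$ such that
\begin{align}
\|U(t)\phi\|&\le C_1T^{\gamma(p)}\|\phi\|_p,\notag\\
\|\mathscr DN(u)-\mathscr DN(w)\|&\le C_2T^{1/4}(\|u\|^2+\|w\|^2)\|u-w\| .\label{contr}
\end{align}

\emph{Existence.} Put $R=2C_1T^{\gamma(p)}M$ and choose $T$ so that
\begin{equation}\label{choice}
C_2T^{1/4}R^2=1/4 .
\end{equation}
Since $1/4+2\gamma(p)=1/p'$, this means $T=c_pM^{-2p'}$. On the ball $\|u\|\le R$ the map $\mathscr DN$ has Lipschitz constant at most $1/2$, and it vanishes at $0$. Also $\|U(t)\phi\|\le R/2$ for $\phi\in\mathscr B^p_M$. Hence $u\mapsto U(t)\phi+i\mathscr DN(u)$ is a contraction of this ball into itself. Its fixed point $u=\mathcal S_M\phi$ solves \eqref{inteq}.

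\emph{Uniqueness.} Let $u,w\in L^4(Q_T)$ be solutions with the same datum, and fix $\delta>0$ with $C_2\delta^{1/4}(\|u\|^2+\|w\|^2)\le1/2$. If $u=w$ up to time $t_0$, then \eqref{contr}, applied on $(t_0,\min(t_0+\delta,T))$, shows that $u=w$ on that interval too. Starting from $t_0=0$, we reach $T$ in finitely many steps.

\emph{Persistence.} By \eqref{inteq} and Lemma \ref{duhamel} with $r=p$,
\begin{equation}\label{twisted}
U(-t)u(t)=\phi+i\mathscr WN(u)(t)\in C([0,T];L^p).
\end{equation}

\emph{Lipschitz dependence.} Let $u_j=\mathcal S_M\phi_j$ for $j=1,2$. Subtracting the two equations and using the Lipschitz constant $1/2$, we find
\[
\|u_1-u_2\|\le2C_1T^{\gamma(p)}\|\phi_1-\phi_2\|_p .
\]
By \eqref{cubic}, \eqref{choice} and $\gamma(p)+\gamma(p')=1/4$, it follows that
\begin{equation}\label{Ndiff}
T^{\gamma(p')}\|N(u_1)-N(u_2)\|_{L^{4/3}(Q_T)}\le8C_1T^{1/4}R^2\|\phi_1-\phi_2\|_p=C\|\phi_1-\phi_2\|_p .
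\end{equation}
Now \eqref{twisted} and \eqref{Wr} give
\[
\sup_{0\le t\le T}\|U(-t)(u_1(t)-u_2(t))\|_p\le C\|\phi_1-\phi_2\|_p .
\]
This completes the proof of Proposition \ref{LWP}, and with it that of Theorem \ref{main}. \qed

\section{Proof of the regularity results}
In this section $T=T_M$ and $u=\mathcal S_M\phi$ unless stated otherwise. Here, and only here, we use some standard results beyond those named in the abstract.

\subsection{Proof of Corollary \ref{corL2}}
We have $u-U(t)\phi=iU(t)\mathscr WN(u)$. By Lemma \ref{duhamel} with $r=2$ and the unitarity of $U(t)$, this function lies in $C([0,T];L^2)$. By \eqref{choice}, its norm is at most $CT^{1/8}R^3\le CT^{-1/4}\le CM^{p'/2}$.

For the second claim we recall that, for $2<p<\infty$ and $t\neq0$, the operator $U(t)$ is not bounded from $L^p(\R)$ to $H^{s,p}(\R)$ when $s>2/p-1$ \cite{Miyachi}. Decreasing $s$ if necessary, we may assume $2/p-1<s\le1/p-1/2$, so that $L^2\subset H^{s,p}$ by the Sobolev embedding. Suppose that $(\mathcal S_M\phi)(t)\in H^{s,p}$ for every $\phi\in\mathscr B^p_M$. By the first claim, $U(t)$ then maps $L^p$ into $H^{s,p}$. It is bounded by the closed graph theorem, which is a contradiction. \qed

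\subsection{Proof of Corollary \ref{corY}}
Any $u\in Y(T)$ can be written as $u(t)=U(t)v(0)+\int_0^tU(t)\pa_sv(s)\,ds$, and $\pa_sv\in L^1(0,T;L^p)$ by H\"older's inequality. Minkowski's inequality and Lemma \ref{key} then show that $u\in L^4(Q_T)$.

For the second assertion, put $m=3p'\in(4,6]$, $\beta=1/p-1/2$ and $[w]=\|t^\beta w\|_{L^m(Q_T)}$. Let $u_j=\mathcal S_M\phi_j$. The dispersive estimate $\|U(-t)F\|_p\le t^\beta\|F\|_{p'}$, together with \eqref{twisted} and H\"older's inequality, gives
\[
\|u_1-u_2\|_{Y(T)}\le\|\phi_1-\phi_2\|_p+C([u_1]^2+[u_2]^2)[u_1-u_2].
\]
As $\mathcal S_M0=0$, it is enough to show that $[u_1-u_2]\le C\|\phi_1-\phi_2\|_p$. By \eqref{inteq} and \eqref{Ndiff}, this follows from the two bounds
\begin{equation}\label{two}
[U(t)f]\le C\|f\|_p,\qquad[\mathscr DF]\le CT^{\gamma(p')}\|F\|_{L^{4/3}(Q_T)} .
\end{equation}

The first is the Fefferman--Stein inequality \cite{Fefferman} in other variables, and we recall its proof. For $f$ bounded with compact support, \eqref{square} reads $|U(t)f(x)|^2=(4\pi t)^{-1}|G(x/2t,1/4t)|$, where
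\[
G(\xi,\lambda)=\iint e^{-i\xi(y+z)+i\lambda(y^2+z^2)}f(y)f(z)\,dy\,dz .
\]
Since $m(\beta-1/2)=-3$, a change of variables gives $[U(t)f]^2\le C\|G\|_{L^{m/2}(\R^2)}$. The map $(y,z)\mapsto(y+z,y^2+z^2)$ is two-to-one with Jacobian $2|y-z|$. Let $k=(m/2)'=3p/(p+2)\in(1,2)$. The Hausdorff--Young and Hardy--Littlewood--Sobolev inequalities yield
\[
\|G\|_{L^{m/2}(\R^2)}^k\le C\iint\frac{|f(y)|^k|f(z)|^k}{|y-z|^{k-1}}\,dy\,dz\le C\|f\|_p^{2k}.
\]

For the second bound, let $2/q+1/m=1/2$, so that $q\ge6\ge m$. For $\tau\le T$, the usual inhomogeneous Strichartz estimate \cite[Theorem 2.3.3]{Cazenave} states that
\[
\|\mathscr DF\|_{L^q(0,\tau;L^m)}\le C\|F\|_{L^{8/7}(0,\tau;L^{4/3})} .
\]
By H\"older's inequality in time,
\[
\|t^\beta\mathscr DF\|_{L^m((\tau/2,\tau)\times\R)}\le C\tau^{\beta+\frac1m-\frac1q+\frac18}\|F\|_{L^{4/3}(Q_T)} .
\]
The exponent of $\tau$ equals $\gamma(p')>0$. Summing over $\tau=2^{-j}T$, $j\ge0$, proves \eqref{two}. \qed

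\end{document}
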